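\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\se}{\succsim}

\title{A short proof of the multi-representation theorem\\ for mixture preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A multi-representation describes a possibly incomplete preference as the unanimous verdict of a set of utility functions. McCarthy, Mikkola and Thomas showed that, on any mixture space, strong independence, mixture continuity and countable domination yield a multi-representation by mixture-preserving functions. We give a short proof of this theorem at full strength. Once the mixture space is viewed as a convex set, the proof needs only Zorn's lemma and elementary linear algebra. It introduces no topology, and quotes no theorem on separation or on the extension of positive functionals. We improve the first term of a failed comparison infinitely often, using a recursion of Sch\"otz, and then complete the order so that all the improved comparisons still fail. The original comparison becomes a unit in which utility can be measured. The theorem for countable dimension, previously the main ingredient, is now a corollary. We end with a short counterexample for uncountable dimension.
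\end{abstract}

\section{Introduction}\label{s:intro}

An agent may obey the independence axiom of expected utility theory without being able to rank every pair of options. The systematic study of such preferences began with \citet{A62}, and it is now usual to describe them by a set of utility functions \citep{SB98,DMO04}. For a preorder $\se$ on a mixture space $M$, the desired conclusion is the following.
\begin{description}
\item[MR] Some nonempty set $\mathcal U$ of mixture-preserving functions $M\to\R$ has the property that $x\se y$ holds exactly when $u(x)\ge u(y)$ for every $u\in\mathcal U$.
\end{description}

The main theorem of \citet{MMT21}, whom we refer to as MMT, derives MR from strong independence, mixture continuity, and their axiom of countable domination. Their proof first treats spaces of countable dimension, using Klee's theorem that the finite topology on such a space is locally convex. It then reaches the general case through Kantorovich's extension theorem.

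Our purpose is to give a direct proof. Suppose that $x$ is not at least as good as $y$. Continuity lets us add small improvements to $x$, one after another, without ever making it as good as $y$. Countable domination ensures that a single sequence of improvements accounts for every preference, up to scale. Now extend the order to a complete one in which $y$ beats all the improved versions of $x$. In that order, each of the original preferences is worth at most finitely many times the gap between $x$ and $y$. Measuring in units of this gap gives a utility function that respects $\se$ and ranks $y$ above $x$.

Section~\ref{s:main} states the results, and section~\ref{s:lit} compares the proof with earlier ones. Section~\ref{s:proofs} contains the proofs. The appendix verifies one routine fact that is needed only for the final counterexample.

The statements we prove are all due to MMT; our contribution is the argument. Our chief debt in that argument is to \citet{S19}, from whom we take the recursive choice of improvements.

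\section{Main results}\label{s:main}

A \emph{mixture space} is a nonempty set $M$ with an operation $(x,y,\alpha)\mapsto x\alpha y\in M$, defined for $x,y\in M$ and $\alpha\in[0,1]$, subject to four laws:
\begin{itemize}
\item $x\alpha y=y(1-\alpha)x$;
\item $x\alpha x=x$;
\item $x\alpha z=y\alpha z$ with $\alpha\neq0$ implies $x=y$;
\item $x\alpha(y\beta z)=(x\frac{\alpha}{\gamma}y)\gamma z$ whenever $\gamma=\alpha+\beta-\alpha\beta$ is nonzero.
\end{itemize}
The embedding theorem of \citet[\S3]{H54} says that every mixture space is isomorphic to a convex subset of a real vector space, with $x\alpha y=\alpha x+(1-\alpha)y$. The \emph{dimension} of $M$ is that of the affine hull of this convex set. A function $u\colon M\to\R$ is \emph{mixture preserving} if $u(x\alpha y)=\alpha u(x)+(1-\alpha)u(y)$ for all $x,y,\alpha$.

Let $\se$ be a preorder on $M$, with strict part $\succ$ and graph $\Gamma=\{(x,y):x\se y\}$. Call $u$ \emph{increasing} if $u(x)\ge u(y)$ for all $(x,y)\in\Gamma$. A pair $(a,b)\in\Gamma$ \emph{weakly dominates} a pair $(s,t)\in\Gamma$ if $a\alpha t\se b\alpha s$ for some $\alpha\in(0,1)$. Strong independence, mixture continuity and countable domination are the following axioms, in which $x,y,z$ range over $M$.
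\begin{description}
\item[SI] For each $\alpha\in(0,1)$, the comparisons $x\se y$ and $x\alpha z\se y\alpha z$ are equivalent.
\item[MC] Whenever $x\alpha y\succ z$ for every $\alpha\in(0,1]$, we have $y\se z$.
\item[CD] Some countable subset of $\Gamma$ contains, for each pair in $\Gamma$, a pair that weakly dominates it.
\end{description}
When SI holds, $\se$ is a \emph{mixture preorder} and $(M,\se)$ is a \emph{preordered mixture space}. Letting $\alpha\to0$ shows that MR implies MC. The main theorem is a partial converse.

\begin{thm}[MMT, Theorem 2.4]\label{t:main}
Every preordered mixture space that satisfies MC and CD satisfies MR. On the other hand, MR does not imply CD.
\end{thm}

The same proof covers countable dimension.

\begin{cor}[MMT, Theorem 2.3]\label{c:count}
Every preordered mixture space of countable dimension that satisfies MC satisfies MR. On the other hand, MR does not imply that the dimension is countable.
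\end{cor}

Neither result survives the deletion of its countability hypothesis.

\begin{thm}[MMT, Theorem 2.2]\label{t:uncount}
If $M$ has uncountable dimension, then MC holds and MR fails for some mixture preorder on $M$.
\end{thm}

\subsection{Related literature}\label{s:lit}

\citet{SB98} studied a mixture preorder through its positive cone, as we do. They obtained MR under mixture continuity when the cone has nonempty relative algebraic interior. MMT show that this is the case in which a single pair weakly dominates all others. The corresponding fact about Archimedean spaces with an order unit goes back to \citet{K51}.

MMT prove Theorem~\ref{t:main} through their Proposition~4.4, that algebraically closed convex sets are weakly closed in countable dimension. That proposition rests on relative interiors in finite dimension, on the local convexity of the finite topology \citep{K53,KK63}, and on strong separation. They apply it in a suitable subspace of countable dimension, separate again, check that the subspace is cofinal in a larger one, and extend the separating functional by Kantorovich's theorem. Our proof uses none of these steps and makes no reference to dimension.

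The closest earlier argument comes from the theory of ordered $*$-algebras, and is not cited by MMT. \citet[Theorem~3.9]{S19} proves, among other things, that positive functionals determine the order of an Archimedean ordered vector space with a dominating sequence. He describes a neighbourhood basis for a locally convex topology by unions of order intervals, shows by recursion that the positive cone is closed, and applies the Hahn--Banach theorem. His orders are directed and antisymmetric. To deduce Theorem~\ref{t:main} from his result, one would translate the axioms into properties of the positive cone $C$, pass to $(C-C)/(C\cap -C)$, and treat vectors outside $C-C$ separately.

Step~1 below is Sch\"otz's recursion. The simplification is that the increasing sequence it produces can be used directly as the constraint in Zorn's lemma. This removes the topology, the neighbourhood basis and the appeal to Hahn--Banach, together with the quotient and the division into cases. The two devices that finish the proof are classical. Step~2 is the maximality argument familiar from the Kakutani--Stone lemma on complementary convex sets; see \citet[\S23.1]{B20} for that approach to separation. Step~3 is measurement against a unit in a completely ordered space, as in \citet{H01} and \citet{HW52}. Both are short enough to be proved in place.

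Our example for Theorem~\ref{t:uncount}, like that of MMT, follows \citet{K53}. We keep the same counting argument, but define the cone by an inequality involving the familiar $\ell^{1/2}$ quasi-norm, which makes mixture continuity immediate. We do not consider MMT's results on the weak topology, strict representation or uniqueness.

\section{Proofs of main results and discussion}\label{s:proofs}

\subsection{From preferences to cones}\label{s:cones}

Let $(M,\se)$ be a preordered mixture space. Regard $M$ as a convex set, translated so that $0\in M$. Since $M-M$ is convex and symmetric,
\begin{equation}\label{e:V}
V=\{\lambda(x-y):\lambda>0,\ x,y\in M\}
\end{equation}
is a vector space containing $M$. By a \emph{convex cone} we mean a nonempty subset of $V$ closed under addition and under multiplication by $\R_+=[0,\infty)$. The \emph{positive cone} of $\se$ is
\[
C=\{\lambda(a-b):\lambda>0,\ a\se b\}.
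\]
We need two facts about it. Versions of both appear in \citet{SB98} and MMT.

\begin{lemma}\label{l:cone}
\textup{(i)} $C$ is a convex cone, and $x\se y\iff x-y\in C$ for $x,y\in M$.

\textup{(ii)} Assume MC. If $w\in V\setminus C$ and $c\in C$, then $w+\epsilon c\notin C$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
(i) If $a\se b$ and $a'\se b'$, then SI gives $a\alpha a'\se b\alpha a'\se b\alpha b'$. So $\{a-b:a\se b\}$ is convex. It contains $0$, and hence $C$ is a convex cone. Clearly $x\se y$ implies $x-y\in C$. Conversely, let $x-y=\lambda(a-b)$ with $\lambda>0$ and $a\se b$. For $\alpha=1/(1+\lambda)$ we have $x\alpha b=y\alpha a\se y\alpha b$, so $x\se y$ by SI.

(ii) Rescaling $w$ and $c$ separately, we may assume $w=x-y$ and $c=a-b$, with $x,y,a,b\in M$. The points $p=x\frac12a$, $q=x\frac12b$ and $z=y\frac12b$ of $M$ satisfy
\[
p\alpha q-z=\tfrac12(w+\alpha c)\qquad(0\le\alpha\le1).
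\]
By (i), $q\not\se z$. So MC gives an $\alpha\in(0,1]$ with $p\alpha q\not\succ z$, which means that $w+\alpha c\notin C$ or $-(w+\alpha c)\in C$. In the first case take $\epsilon=\alpha$. In the second, $\epsilon=\alpha/2$ works, since otherwise $w=2(w+\frac\alpha2c)-(w+\alpha c)$ would belong to $C$.
\end{proof}

For a convex cone $P$, write $v\le_P v'$ when $v'-v\in P$. This is a preorder on $V$. Its inequalities can be added and multiplied by scalars, with negative scalars reversing them.

\subsection{Proofs of main results}

\subsubsection{Theorem~\ref{t:main}}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Assume MC and CD. List the pairs provided by CD as $(a_n,b_n)$, $n\ge1$, allowing repetitions, and put $c_n=a_n-b_n\in C$. If $(a_n,b_n)$ weakly dominates $(s,t)$, then $(1-\alpha)(s-t)\le_C\alpha c_n$ for some $\alpha\in(0,1)$. Hence
\begin{equation}\label{e:dom}
\text{each $c\in C$ satisfies $c\le_C\lambda c_n$ for some $n$ and some $\lambda>0$.}
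\end{equation}

Let $\mathcal U$ consist of all increasing mixture-preserving functions; it contains the constants. To prove MR, we fix $x\not\se y$ and find $u\in\mathcal U$ with $u(x)<u(y)$.

\medskip\noindent\emph{Step 1: improve.}
Put $w_0=x-y\notin C$. By Lemma~\ref{l:cone}(ii), we can successively choose $\epsilon_n>0$ so that
\[
w_n=w_{n-1}+\epsilon_nc_n\notin C\qquad(n\ge1).
\]
Thus $w_0\le_Cw_1\le_Cw_2\le_C\cdots$.

\medskip\noindent\emph{Step 2: complete.}
Consider the convex cones that contain $C$ and contain no $w_n$. This family includes $C$ and is closed under unions of nonempty chains, so Zorn's lemma gives a maximal member $P$. We claim that $\le_P$ is complete.

Suppose that neither $v$ nor $-v$ lies in $P$. By maximality, each of the cones $P+\R_+v$ and $P-\R_+v$ contains a term of the sequence $(w_n)$. Since each contains $C$, it contains all later terms too. So for some $n$ and some $\lambda,\mu\ge0$, both $w_n-\lambda v$ and $w_n+\mu v$ belong to $P$. But $w_n$ lies on the segment between these points, so $w_n\in P$, a contradiction.

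In particular, $w_n\le_P0$ for every $n$.

\medskip\noindent\emph{Step 3: measure.}
Put $e=-w_0$. Then $e\in P$ and $-e\notin P$, so $re\le_Pr'e$ if and only if $r\le r'$. Let $F$ be the subspace of vectors that lie between two real multiples of $e$ under $\le_P$. For $v\in F$, define
\[
L(v)=\sup\{r\in\R:re\le_Pv\}.
\]
Since $\le_P$ is complete, $L(v)$ is the unique real number $r$ such that
\[
(r-\delta)e\le_Pv\le_P(r+\delta)e\qquad\text{for all }\delta>0.
\]
Adding and scaling these inequalities shows that $L$ is linear on $F$. By its definition, $L(e)=1$ and $L\ge0$ on $F\cap P$. Moreover,
\[
0\le_P\epsilon_nc_n\le_Pw_n-w_0\le_Pe\qquad(n\ge1),
\]
so \eqref{e:dom} gives $C\subset F\cap P$. Therefore $L\ge0$ on $C$.

Extend $L$ linearly to $V$ in any way, and let $u$ be its restriction to $M$. Then $u\in\mathcal U$ and $u(y)-u(x)=L(e)=1$. This proves MR.

\medskip
For the second assertion we use Example~3.1 of MMT. Let $S$ be uncountable, and let $M=\R^S_0$ be the space of finitely supported functions $S\to\R$, ordered pointwise. The evaluations at points of $S$ witness MR. A pair $(f,g)$ can weakly dominate $(1_{\{i\}},0)$ only if $f(i)>g(i)$, which happens for finitely many $i$. So CD fails.
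\end{proof}

\begin{rem}
The proof relies on the embedding theorem and on a choice principle, and the theorem itself has consequences of both kinds. Applied to the relation of equality, it embeds $M$ in $\R^{\mathcal U}$. It also yields a form of the Hahn--Banach theorem. Given a sublinear functional $p$ on a vector space $E$, order $E\times\R$ by the cone $\{(v,r):p(v)\le r\}$. Then MC holds because $p$ is continuous on lines, and the single pair $((0,1),(0,0))$ witnesses CD. An increasing affine function that separates this pair can be normalized to the form $r-\ell(v)$, with $\ell$ linear and $\ell\le p$.
\end{rem}

\subsubsection{Corollary~\ref{c:count}}

\begin{proof}[\bf Proof of Corollary~\ref{c:count}]
If $V$ has countable dimension, some sequence $d_1,d_2,\ldots$ in $C$ has the same span as $C$. Put $c_n=d_1+\dots+d_n$. Any $c\in C$ can be written as $\sum_{i\le n}\lambda_id_i$, and then $c\le_C\lambda c_n$ for every $\lambda>\max_i|\lambda_i|$. Thus \eqref{e:dom} holds. As this was our only use of CD, MR follows as before. The space $\R^S_0$ above proves the second assertion.
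\end{proof}

\subsubsection{Theorem~\ref{t:uncount}}

We use the following standard fact, proved in the appendix.

\begin{lemma}\label{l:linear}
If $u\colon M\to\R$ is mixture preserving, there is a linear functional $L$ on $V$ with $L(x-y)=u(x)-u(y)$ for all $x,y\in M$.
\end{lemma}

\begin{example}\label{ex:half}
Let $M$ have uncountable dimension. Choosing a basis, identify $V$ with $\R\times\R^S_0$, where $S$ is uncountable. For $f\ge0$ in $\R^S_0$, put
\[
h(f)=\Bigl(\sum_i\sqrt{f(i)}\Bigr)^2=\sum_{i,j}\sqrt{f(i)f(j)}.
\]
Each term of the last sum is positively homogeneous in $f$, and superadditive by the Cauchy--Schwarz inequality. Hence
\[
K=\{(r,f):f\ge0,\ r\le h(f)\}
\]
is a convex cone. The rule $x\se y\iff x-y\in K$ defines a mixture preorder on $M$. By \eqref{e:V}, its positive cone is $K$.
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{t:uncount}]
Take the preorder of Example~\ref{ex:half}. A line segment in $V$ involves only finitely many coordinates, so the inequalities defining $K$ pass to limits along it. This gives MC.

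Using \eqref{e:V}, write $(1,0)=\lambda(x-y)$ with $\lambda>0$ and $x,y\in M$. Since $(1,0)\notin K$, we have $x\not\se y$. Let $u$ be any increasing mixture-preserving function. The functional $L$ of Lemma~\ref{l:linear} is then nonnegative on $K$. Since $S$ is uncountable, there is an integer $N$ such that $L(0,1_{\{i\}})\le N$ for infinitely many $i$. If $A$ consists of $n$ of these indices, then $(1,n^{-2}1_A)\in K$, and so
\[
0\le L(1,n^{-2}1_A)\le L(1,0)+N/n.
\]
Letting $n\to\infty$ gives $L(1,0)\ge0$, that is, $u(x)\ge u(y)$. Every member of a multi-representation is increasing, so MR fails.
\end{proof}

\appendix
\section{Proof of the auxiliary result}

\begin{proof}[\bf Proof of Lemma~\ref{l:linear}]
Define $L(\lambda(x-y))=\lambda(u(x)-u(y))$ for $\lambda>0$ and $x,y\in M$. Given $\lambda,\mu>0$, put $\alpha=\lambda/(\lambda+\mu)$. If $\lambda(x-y)=\mu(s-t)$, then $x\alpha t=y\alpha s$, and applying $u$ gives $\lambda(u(x)-u(y))=\mu(u(s)-u(t))$. So $L$ is well defined on $V$. It is odd and positively homogeneous by construction. It is additive because $u$ preserves mixtures and, for any $x,y,s,t\in M$,
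\[
\lambda(x-y)+\mu(s-t)=(\lambda+\mu)(x\alpha s-y\alpha t).\qedhere
\]
\end{proof}

\end{document}
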